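# A short proof that the dyadic carrots of the Mandelbrot set shrink

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petersen and Roesch proved that the dyadic carrots of the Mandelbrot set shrink to points. We give a short proof from a first-entry argument and Beurling's estimate. It uses no parameter puzzles, renormalization, Yoccoz inequality or quasiconformal maps. We then deduce the decoration theorem for small copies in the Mandelbrot set and in the parabolic Mandelbrot set.

## 1. Introduction

Let $f_c(z)=z^2+c$. Write $K_c$ for its filled Julia set, $G_c$ for its Green function (the *potential*), and $\phi_c$ for its Böttcher coordinate, which is univalent on $\{G_c>G_c(0)\}$. Put
$$c_l=f_c^l(c),\qquad G_M(c)=G_c(c)=2G_c(0).$$
By Douady and Hubbard [3], $\Phi(c)=\phi_c(c)$ maps the complement of the Mandelbrot set $M$ conformally onto $\{|\zeta|>1\}$. Let $\psi(w)=\Phi^{-1}(e^w)$ on $\mathbb H=\{\operatorname{Re}w>0\}$. For $\kappa\ge1$, $p\in\mathbb Z$ and $n\ge0$, define a triangle and a *carrot* by
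$$T_\kappa=\{0<\operatorname{Re}w\le\kappa,\ |\operatorname{Im}w|\le\kappa\operatorname{Re}w\},\qquad 
\Delta_\kappa(p,n)=\psi\big(2^{-n}(2\pi ip+T_\kappa)\big).$$

**Theorem 1.** *For every $\kappa\geq 1$, $\ \max_p\operatorname{diam}\Delta_\kappa(p,n)\to0$ as $n\to\infty$.*

For any dyadic carrot field in the sense of [8], degenerate or not, there is a $\kappa$ such that each carrot $\Delta_{p/2^n}$ lies in the closure of $\Delta_\kappa(p,n)$. So Theorem 1 is the main theorem of [8] at full strength.

There is a companion result. Let $\mathcal M$ be either $M$ or the connectedness locus $M_1$ of the family $z+1/z+\sqrt\lambda$. Let $M'\subsetneq\mathcal M$ be a small copy of $M$. Two parameter rays land at the tip of $M'$ with relative angle $p/2^n$ and cut off a wake disjoint from $M'$. The part of $\mathcal M$ in the closed wake is the *decoration* $\Delta'_{p/2^n}$.

**Theorem 2.** *For every such copy, $\ \max_{p\text{ odd}}\operatorname{diam}\Delta'_{p/2^n}\to0$ as $n\to\infty$.*

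**Previous proofs.** Douady and Hubbard [4] introduced carrots and suggested that they shrink. Petersen and Roesch [8] proved both theorems. They reduce to a renormalizable limit parameter using Yoccoz's parameter puzzle theorem and a parameter form of the Levin–Yoccoz inequality. They then transfer moduli of annuli to parameter space by holomorphic motions and Słodkowski's theorem, treating primitive and satellite copies separately.

Dudko [5] independently proved Theorem 2 for $M$ and for Multibrot sets. For $M$ he also uses Yoccoz's theorem, followed by two levels of parameter puzzles and a quasiconformal transfer of annuli. I know of no other proofs.

**What is new.** The statements are known; the proofs are new. We prove Theorem 1 in one small parameter disc, by an argument that does not depend on whether the parameters are renormalizable. In place of the transfer of annuli, we compose the Green function of a fixed dynamical disc with a polynomial $c\mapsto c_N$. A first-entry argument shows that the resulting function is uniformly bounded outside one tiny set. Beurling's estimate then forces the end of the carrot to lie near that set. Theorem 2 is deduced from Theorem 1, for $M$ and $M_1$ at once.

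Several ingredients are borrowed. The reduction from carrots to ray segments is in [8], as is the device of following an orbit away from a repelling point on the boundary of a puzzle piece. Pulling back at a first entry is a standard puzzle technique. Separating curves through hyperbolic components are used by Schleicher [10]. The link between carrots and quadratic-like families goes back to [4].

## 2. Classical tools

The proof of Theorem 1 uses the following facts.

**(F1) Hyperbolic components** [3; 7, §6]. Each of the countably many hyperbolic components of $M$ is a Jordan domain. Landing points of parameter rays with nonzero periodic angles are dense in its boundary.

**(F2) Two cycles of rays.** Let $a\in M$ lie in the closure of no hyperbolic component. Then $a$ lies in the wake of a satellite $H$ of the main cardioid, and in the wake of a satellite of $H$ ("no ghost limbs", [10, Theorem 4.1]). By [7, Theorems 1.1 and 1.2], this gives the following picture for $f_a$.

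- Both fixed points are repelling. One, $\beta$, is the landing point of the ray $R_0$ of angle $0$. The other is called $\alpha$.
- A first cycle of rays lands at $\alpha$. Two of these rays separate the critical value $a$ from $\beta$.
- A second cycle of rays lands on a repelling orbit of period at least two, with at least two rays at each point. Two rays with a common landing point separate $a$ from $\alpha$.

The angles in both cycles are periodic and nonzero, so they are not dyadic.

**(F3) Stability** [3; 6, Appendix B]. A periodic ray of $f_a$ landing at a repelling point persists for $c$ near $a$ and lands at the continuation of that point. Parametrized by potential $t\in[0,\infty)$, the closed ray is continuous in $(c,t)$.

**(F4) Beurling's estimate** [1, Chapter 3; 2, §III.9]. Let $v$ be subharmonic on a disc $D(x,r)$, with $0\le v\le C$. Let $A\subset\mathbb C$ be closed, connected and unbounded. If $v=0$ on $A\cap D(x,r)$, then
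$$v(x)\le 2C\sqrt{\operatorname{dist}(x,A)/r}.$$

Finally, $\psi$ omits $M$ and is univalent on $D(w,\operatorname{Re}w)$ when $\operatorname{Re}w\le\pi$. Koebe's quarter theorem gives
$$\operatorname{Re}w\,|\psi'(w)|\le4\operatorname{dist}(\psi(w),M)\longrightarrow0\quad\text{uniformly as }\operatorname{Re}w\to0. \tag{1}$$
Integrating along segments, we get for every compact $Q\subset\mathbb H$
$$\sup_{\tau\in\mathbb R}\operatorname{diam}\psi(i\tau+2^{-N}Q)\longrightarrow0\quad\text{as }N\to\infty. \tag{2}$$

## 3. Reduction to a local statement

A *$j$-tail* is a ray segment of the form
$$\psi\big(2^{-n}(2\pi ip+(0,4^{-j}])\big),\qquad n\ge0,\ p\in\mathbb Z .$$

**Proposition 3.** *Let $a\in M$ lie in the closure of no hyperbolic component. There is a disc $D$ centred at $a$ such that the subarcs of $j$-tails contained in the concentric disc $\frac12D$ have diameters tending to $0$ uniformly as $j\to\infty$.*

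*Proof of Theorem 1 from Proposition 3.* Every point of $T_\kappa$ can be joined to $(0,4^{-j}]$ by a path in $T_\kappa$, first vertical and then horizontal, with
$$\int |dw|/\operatorname{Re}w\le\kappa+\log(4^j\kappa).$$
For fixed $j$, it follows from (1) that the diameter of $\Delta_\kappa(p,n)$ exceeds that of its $j$-tail by $o(1)$ as $n\to\infty$, uniformly in $p$.

Suppose Theorem 1 fails. Then there are $\varepsilon>0$ and, for every $j$, a $j$-tail $S_j$ of diameter greater than $\varepsilon$. Along a subsequence, $\overline{S_j}$ converges in the Hausdorff metric to a continuum $S\subset\partial M$ of diameter at least $\varepsilon$.

We claim that $S$ meets the closure of each hyperbolic component $H$ in at most one point. Suppose it contains distinct points $x,y\in\partial H$. By (F1), each arc of $\partial H\setminus\{x,y\}$ contains the landing point of a non-dyadic ray. Join these two landing points through $H$. Together with the two rays, this gives a curve separating $x$ from $y$. The connected sets $S_j$ miss this curve but eventually contain points near both $x$ and $y$, a contradiction.

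Since $S$ is uncountable, it contains a point $a$ to which Proposition 3 applies. The $S_j$ come arbitrarily close to $a$ and have diameter greater than $\varepsilon$. So they contain subarcs in $\frac12D$ with diameters bounded below. This contradicts the proposition. ∎

## 4. Proof of Proposition 3

### Neighbourhoods of the fixed points

Let $D$ be a small disc centred at $a$, over which the rays in (F2) persist. For $c\in D$, let $\Gamma^c$ be the union of $\{G_c\ge1\}$ and the closed rays of the first cycle. Define $\Lambda^c$ in the same way from the second cycle. Both sets are forward invariant under $f_c$. Put
$$U^c=\text{the component of }\mathbb C\setminus\Gamma^c\text{ containing }\beta^c,$$
$$P^c=\text{the component of }\mathbb C\setminus\Lambda^c\text{ containing }\alpha^c.$$
These are Jordan domains whose boundary curves move continuously with $c$. We drop the index $c$ when $c=a$.

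By (F2), if $D$ is small then neither $\overline{U^c}$ nor $\overline{P^c}$ contains $c$. So $\sqrt{z-c}$ has a branch $g_c$ near $\overline{U^c}$ fixing $\beta^c$, and a branch $h_c$ near $\overline{P^c}$ fixing $\alpha^c$. Both are holomorphic in $(c,z)$.

The set $g_c(U^c)$ is connected, contains $\beta^c$, and misses $\Gamma^c$ by forward invariance. Hence $g_c(U^c)\subset U^c$, and likewise $h_c(P^c)\subset P^c$. Put
$$U_j^c=g_c^j(U^c),\qquad P_j^c=h_c^j(P^c).$$
Since $f_c^j(\partial U_j^c)\subset\Gamma^c$, we have the following principle.

> **(∗)** If $c_{l+j}\notin\Gamma^c$ for all $c$ in a connected subset of $D$, then $c_l\in U^c_j$ holds either for all of these $c$ or for none. The same is true with $\Lambda,P$ in place of $\Gamma,U$.

The next lemma is standard, but we include its proof.

**Lemma 4.** $\bigcap_j\overline{P_j}=\{\alpha\}$.

*Proof.* By the Schwarz lemma, $h^j\to\alpha$ locally uniformly on $P$. The intersection $I$ is a compact subset of $K$, and $h:I\to I$ is a bijection with inverse $f$.

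A point of $I\cap\partial P$ would be a repelling periodic point of $f$ with orbit in $I$, and hence an attracting periodic point of $h$. Its cycle would attract nearby points of $P$, which is impossible. So $I\subset P$, and $I=h^j(I)$ forces $I=\{\alpha\}$. ∎

### Finitely many fixed discs

Fix $L\ge1$ such that $\overline{P_{L-1}}\subset P\setminus\overline{R_0}$. Since $K\cap\Gamma=\{\alpha\}\subset P_L$, we have compact sets
$$Y_0=(K\cap\overline U)\setminus P_L\ \subset\ U,\qquad 
Y_1=(K\cap\overline{P_{L-1}})\setminus P_L\ \subset\ P\setminus\Gamma .$$
Let $\Omega_0=U$, and let $\Omega_1,\dots,\Omega_q$ be the components of $P\setminus\Gamma$. Each $\Omega_i$ is simply connected and borders the equipotential of level $1$. So it contains a point $e_i$ with $G_a(e_i)>\frac12$.

Choose Jordan domains $B_i$, with $e_i\in B_i\Subset\Omega_i$, so large that
$$Y_0\subset B_0,\qquad Y_1\subset B_1\cup\dots\cup B_q.$$
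Let $u_i$ be the Green function of $B_i$ with pole $e_i$. Let $E_i\subset B_i$ be a closed disc about $e_i$ on which $G_a>\frac12$. Choose $C,\delta>0$ so that $u_i\le C$ on $B_i\setminus E_i$ for all $i$, and so that the two displayed inclusions still hold with $B_i'=\{u_i>\delta\}$ in place of $B_i$.

Now shrink $D$ and choose $t_0>0$ so that the following hold for all $c\in\overline D$.

**(a)** $G_c(0)<\frac12<G_c(z)$ for all $z\in\bigcup E_i$, and $P_L^c\cap R_0^c=\emptyset$.

**(b)** $B_0\subset U^c$, and $B_i\subset P^c\setminus\Gamma^c$ for $i\ge1$.

**(c)** Suppose $G_c(z)\le t_0$ and $z\notin P_L^c$. If $z\in U^c$, then $z\in B_0'$. If $z\in P^c_{L-1}$, then $z\in B_1'\cup\dots\cup B_q'$.

Conditions (a) and (b) hold by continuity. Condition (c) holds by compactness: as $c\to a$ and $t_0\to0$, the points in question accumulate only on $Y_0$ and $Y_1$ respectively.

By (a), we can fix a continuous branch of $\log\phi_c(z)$ on each $\overline D\times E_i$. All their values lie in one compact set $Q\subset\mathbb H$.

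None of these choices depends on $j$. From now on, let $j>L$ with $2^{-j}\le t_0$. Let $X\subset\frac12D$ be a nondegenerate subarc of a $j$-tail, and let $n$ be as in the definition of that tail.

### Step 1. The critical orbit reaches one of the fixed discs

For $c\in X$, the point $c_l$ has a dyadic angle and potential in $(0,2^{\,l-n-2j}]$. Hence
$$c_l\notin\Gamma^c\cup\Lambda^c\qquad\text{for }l<n+2j. \tag{3}$$
The part of $\overline{R_0^c}$ below potential $1$ lies in $U^c$, and $g_c$ maps it into itself, halving potentials. Both $c_n$ and $c_{n+j}$ lie on this arc. Therefore $c_n\in U_j^c$, and $c_{n+j}\notin P_L^c$ by (a). So we can define
$$m=\min\{l\geq 0: c_l\in U_j^c\}\le n,\qquad 
N=\min\{l\ge m+j: c_l\notin P_L^c\}\le n+j .$$
By (3) and (∗), neither number depends on $c\in X$. Note that $N\ge j$.

Put $s=N-m-j$. Since $c_l\in P_L^c$ for $m+j\le l<N$, we have
$$c_{m+j}=h_c^s(c_N). \tag{4}$$
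If $s=0$ then $c_N\in U^c$, and if $s>0$ then $c_N\in P_{L-1}^c$. Also $G_c(c_N)\le2^{-j}\le t_0$. The open sets $B_1',\dots,B_q'$ are disjoint and $X$ is connected. So (c) gives a single index $i$, equal to $0$ exactly when $s=0$, such that
$$c_N\in B_i\quad\text{and}\quad u_i(c_N)>\delta\qquad\text{for all }c\in X. \tag{5}$$
Write $B,E,u$ for $B_i,E_i,u_i$. Let $\mathcal V$ be the component of the open set $\{c\in D:c_N\in B\}$ containing $X$. By (b),
$$c_l\notin\Gamma^c\ \ (l\le N)\quad\text{and}\quad G_M(c)<2^{-N}\qquad\text{for all }c\in\mathcal V. \tag{6}$$

### Step 2. The parameters in $\mathcal V$ with $c_N\in E$ form a tiny set

By (6) and (∗), $m$ is the first time with $c_m\in U_j^c$ for every $c\in\mathcal V$. Thus $U_j^c$ contains none of the points $c_0,\dots,c_{m-1}$. These are exactly the critical values of $f_c^m$.

By the identity theorem, (4) holds throughout $\mathcal V$. The connected set $h_c^s(B)$ misses $\Gamma^c$, because $B$ does, and it contains $c_{m+j}\in U^c$. So it lies in $U^c$. Therefore $g_c^j\circ h_c^s$ maps $B$ into $U_j^c$ and sends $c_N$ to $c_m$.

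Compose this map with the branch of $f_c^{-m}$ on $U_j^c$ that sends $c_m$ to $c$. We obtain maps
$$\sigma_c:B\to\mathbb C,\qquad f_c^N\circ\sigma_c=\mathrm{id},\qquad\sigma_c(c_N)=c\qquad(c\in\mathcal V).$$
They are jointly continuous in $(c,z)$, by path lifting for the map $(c,z)\mapsto(c,f_c^m(z))$, which is a covering away from its critical values.

For $(c,z)\in\mathcal V\times E$, conditions (a) and (6) give
$$G_c(\sigma_c(z))>2^{-N-1}>G_c(0).$$
So $\phi_c(\sigma_c(z))$ is defined. It is a continuous $2^N$-th root of $\phi_c(z)$ on the connected set $\mathcal V\times E$. Hence there is one constant $\tau\in\mathbb R$ with
$$\phi_c(\sigma_c(z))=\exp\big(i\tau+2^{-N}\log\phi_c(z)\big)\qquad\text{on }\mathcal V\times E.$$
If $c_N\in E$, take $z=c_N$. The left side becomes $\Phi(c)$, and so
$$\{c\in\mathcal V:c_N\in E\}\ \subset\ W:=\psi(i\tau+2^{-N}Q). \tag{7}$$
Since $N\ge j$, (2) shows that $\operatorname{diam}W\to0$ as $j\to\infty$, uniformly in $X$.

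### Step 3. The arc $X$ lies near $W$

Define $v(c)=u(c_N)$ for $c\in\mathcal V$, and $v(c)=0$ for $c\in D\setminus\mathcal V$. By (7), $0\le v\le C$ on $D\setminus W$. On this set $v$ is continuous, because $c_N\in\partial B$ for $c\in D\cap\partial\mathcal V$. It is harmonic wherever it is positive. So $v$ is subharmonic on $D\setminus W$.

The set $A_j=\{G_M\ge2^{-j}\}$ is closed, connected and unbounded. By (6), $v=0$ on $A_j\cap D$. Moreover,
$$d_j:=\sup_{x\notin M}\operatorname{dist}(x,A_j)\longrightarrow0 .$$
Indeed, for each $\varepsilon>0$ the bounded set $\{0<G_M<1\}$ has a finite $\varepsilon$-dense subset, and this subset lies in $A_j$ for large $j$.

Let $x\in X$ and $r=\operatorname{dist}(x,W\cup\partial D)$. If $r>0$, then (5) and (F4) give
$$\delta<v(x)\le2C\sqrt{d_j/r}.$$
So in all cases $r\le(2C/\delta)^2d_j$. Since $x\in\frac12D$, this forces $r=\operatorname{dist}(x,W)$ once $j$ is large. Therefore
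$$\operatorname{diam}X\le\operatorname{diam}W+2(2C/\delta)^2d_j\longrightarrow0,$$
uniformly in $X$. This proves Proposition 3, and with it Theorem 1. ∎

## 5. Decorations

We deduce Theorem 2 by showing that straightening sends a piece of a decoration into boundedly many carrots. The notation of §4 is no longer in force.

Let $F_\lambda(z)$ be $z^2+\lambda$ or $z+1/z+\sqrt\lambda$, using a local branch of the root and $\lambda\neq0$. Let $K_\lambda$ be the complement of the attracting or parabolic basin of $\infty$. Membership in this basin is an open condition on $(\lambda,z)$. For $M_1$, "ray" means parabolic ray [9], and dynamical rays are prolonged to $\infty$ along their common forward invariant stem.

Let $k$ be the period of $M'$. We use the standard description of a small copy; see [4], [7, §8] and [11, §3] for $M$, and [9] for $M_1$. We do not use the homeomorphism $M\cong M_1$ proved in [9]. Below, $a\in M'$ is any point other than the root of $M'$.

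**(C1)** Each decoration is a continuum meeting $M'$ in one point. The open wakes, including the one behind the root of $M'$, are disjoint and cover $\mathcal M\setminus M'$. Hence a sequence of distinct decorations accumulates only on $M'$.

**(C2)** For $\lambda$ near $a$, the maps $F_\lambda^k$ restrict to an analytic family of quadratic-like maps $g_\lambda:V'_\lambda\to V$ between bounded smooth discs. Its connectedness locus is $M'$ near $a$, and straightening is injective there. If $\lambda\in\mathcal M$, the critical value $v_\lambda$ of $g_\lambda$ lies in $K_\lambda$.

**(C3)** Let $g=g_a$, with filled Julia set $K'$. Two $F_a^k$-invariant rays land at a repelling fixed point $b$ of $g$. Two of their preimages land at the other point $\hat b$ of $g^{-1}(b)$. These pairs cut off open sectors $Z$ and $\hat Z$, whose closures meet $K'$ only in $b$ and $\hat b$. The map $g$ sends the germ of each sector at its vertex onto the germ of $Z$. Every point of $K_a\setminus K'$ enters $Z\cup\hat Z$ under iteration of $F_a^k$.

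We also use straightening with a tubing [4, Chapter II].

**(C4)** For $\lambda$ near $a$ there are homeomorphisms
$$t_\lambda:A_\lambda=\overline V\setminus V'_\lambda\longrightarrow\{e^{1/2}\le|\zeta|\le e\},$$
continuous in $(\lambda,z)$, with $t_\lambda\circ g_\lambda=(t_\lambda)^2$ on $\partial V_\lambda'$. Straightening extends to a continuous map $\chi$ near $a$, and
$$\Phi(\chi(\lambda))^{2^l}=t_\lambda(g_\lambda^l(v_\lambda))\qquad\text{whenever }g_\lambda^l(v_\lambda)\in A_\lambda .$$

*Proof of Theorem 2.* Suppose the theorem fails. Then some sequence of distinct decorations converges to a nondegenerate continuum $S\subset M'$. We may assume that their attaching points converge too. Choose $a\in S$ different from their limit, from $0$, and from the root of $M'$.

**The sectors lie in cones.** By lifting, $t_a$ extends to a homeomorphism $t:\overline V\setminus K'\to\{1<|\zeta|\le e\}$ conjugating $g$ to squaring. Put $\rho(w)=t^{-1}(e^w)$ on the strip $0<\operatorname{Re}w\le1$. Then $g(\rho(w))=\rho(2w)$ for $\operatorname{Re}w\le\frac12$. The set
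$$\mathcal C_\kappa=2\pi i\mathbb Z+\{w\in\mathbb H:|\operatorname{Im}w|\le\kappa\operatorname{Re}w\}$$
is invariant under doubling and contains $\{\operatorname{Re}w\ge\pi/\kappa\}$. We claim that for large $\kappa$,
$$\rho(w)\in Z\cup\hat Z\quad\Longrightarrow\quad 2w\in\mathcal C_\kappa. \tag{8}$$

Only points near $b$ or $\hat b$ matter, and $g$ sends these into $Z$ near $b$. On $\overline Z\setminus\{b\}$ near $b$, choose a continuous branch $\ell$ of $\rho^{-1}$. The difference $\ell\circ g-2\ell$ is a constant in $2\pi i\mathbb Z$, which we make zero by changing the branch. Then $|\operatorname{Im}\ell|/\operatorname{Re}\ell$ is $g$-invariant. Since $b$ is repelling, every orbit starting near $b$ in $\overline Z\setminus\{b\}$ reaches a fixed compact part of the domain of $\ell$ before leaving that domain. So this ratio is bounded near $b$, which proves (8).

Let $R$ be the arc of one boundary ray of $Z$ from $b$ to its first point on $\partial V$. By the same bound, $\rho^{-1}(R)$ consists of the $2\pi i\mathbb Z$-translates of a bounded crosscut of the strip. So there is a constant $d$ such that
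$$\text{every connected subset of the strip missing }\rho^{-1}(R)\text{ has diameter at most }d. \tag{9}$$

**Entry times.** Let $\nu(z)$ be the first time that the $F_a^k$-orbit of $z$ enters $Z\cup\hat Z$. For $z\in K_a\setminus K'$ this time is finite. The orbit cannot meet the four closed rays earlier, since it would then end at $b$ without ever entering. So $\nu$ is constant near $z$.

Choose a compact neighbourhood $\mathcal N_0$ of $K_a\cap A_a$ in $A_a$ that misses the four rays and near which $\nu$ is finite and locally constant. Let $s=\max_{\mathcal N_0}\nu$, and put $\mathcal N=\bigcup_{l\ge0}g^{-l}(\mathcal N_0)$. By forward invariance of the rays, $\mathcal N$ misses them too. It follows that $\nu$ is locally constant on $\mathcal N$, and $\nu\le l+s$ on $g^{-l}(\mathcal N_0)$. Fix $\kappa\ge2^{s+2}$ satisfying (8).

**Straightening the decorations.** By openness of the basin, every sufficiently small closed disc $D$ about $a$ satisfies
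$$t_\lambda(K_\lambda\cap A_\lambda)\subset t(\mathcal N_0)\qquad(\lambda\in D).$$
By the choice of $a$, if $D$ is small then our decorations contain continua $L_i\subset D\setminus M'$ joining points that tend to $a$ to $\partial D$. Along a subsequence they converge to a nondegenerate continuum in $M'$. Since $\chi$ is continuous, and maps $M'$ injectively into $M$,
$$\operatorname{diam}\chi(L_i)\not\to0,\qquad\max_{\chi(L_i)}G_M\to0. \tag{10}$$

By (C2) and (C4), $\Phi(\chi(L_i))\subset t(\mathcal N)$. This set misses $t(R)$, so we can take logarithms: $\chi(L_i)=\psi(\tilde L_i)$ for a continuum $\tilde L_i\subset\rho^{-1}(\mathcal N)$. Let $n=n_i$ be the largest integer such that $2^n\operatorname{Re}w<1$ on $\tilde L_i$. By (10), $n_i\to\infty$.

If $w\in\tilde L_i$ and $\rho(w)\in g^{-l}(\mathcal N_0)$, then $2^{-l-1}\le\operatorname{Re}w\le2^{-l}$. This has two consequences.

- We always have $l\ge n$. So $\rho(2^n\tilde L_i)\subset\mathcal N$, and (9) gives $\operatorname{diam}(2^n\tilde L_i)\le d$.
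- For some $w$ we have $l\le n+1$. So the constant value $\nu_i$ of $\nu\circ\rho$ on $\tilde L_i$ is at most $n+s+1$.

For each $w\in\tilde L_i$, either $\operatorname{Re}(2^{\nu_i}w)>1$ or $\rho(2^{\nu_i}w)\in Z\cup\hat Z$. In both cases $2^{\nu_i+1}w\in\mathcal C_\kappa$, using (8) in the second.

Thus $2^{n+s+2}\tilde L_i$ lies in $\mathcal C_\kappa$, has real part at most $\kappa$, and has diameter at most $2^{s+2}d$. It is therefore covered by a bounded number of triangles $2\pi ip+T_\kappa$. So the connected set $\chi(L_i)$ is covered by a bounded number of carrots $\Delta_\kappa(p,n_i+s+2)$. By Theorem 1 its diameter tends to $0$, contradicting (10). ∎
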